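\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ass}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{rmq}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bX}{\bar{X}}
\newcommand{\ca}{\mathfrak{c}_1}
\newcommand{\cb}{\mathfrak{c}_2}
\newcommand{\ee}{\mathfrak{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\luc}{\lesssim_{uc}}
\newcommand{\Hr}{(\mathbf{H}^{r})}
\newcommand{\HKL}{(\mathbf{H}^{q,r}_{\mathfrak{KL}})}
\newcommand{\nsp}[1]{\|#1\|_{\star}}

\title[Langevin averages for weakly convex potentials]{On the cost of Langevin averages for weakly convex potentials: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

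\begin{abstract}
Gadat, Panloup and Pellegrini bounded the number of Euler steps that a Ces\`aro average needs to approximate the mean of a weakly log-concave Gibbs measure. Their proof rests on estimates for the Poisson equation of the Langevin diffusion. We give a short proof, entirely in discrete time, based on one drift inequality and one coupling with a Gibbs sampler. A single error bound yields the four parts of their theorem. It also shows that the cost $\eps^{-3}$ requires no third derivative of the potential, and it lowers the power of the dimension.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Log-concave Gibbs measures}
Let $W:\R^d\to(0,+\infty)$ be convex and coercive, and let $\pi$ be the probability measure with density proportional to $e^{-W}$. We study the computation of $\pi(f)=\int f\,{\rm d}\pi$ for a Lipschitz map $f:\R^d\to\R^{d'}$. In the motivating example, $\pi$ is the posterior distribution of a log-concave model and $f$ is the identity, so that $\pi(f)$ is the posterior mean. The potential is only \textit{weakly} convex: its Hessian may vanish at infinity.

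\subsection{Euler scheme and Ces\`aro estimator}
Given a step $\gamma>0$ and independent standard Gaussian vectors $(Z_k)_{k\ge1}$, the Euler scheme of the Langevin diffusion and its Ces\`aro average are
\begin{equation}\label{eq:euler}
\bX^x_0=x,\qquad \bX^x_{k+1}=\bX^x_k-\gamma\nabla W(\bX^x_k)+\sqrt{2\gamma}\,Z_{k+1},\qquad S_N^x=\frac1N\sum_{k=1}^N f(\bX^x_k).
\end{equation}
Such averages go back to \cite{Talay}; see also \cite{LP}. The problem is to choose $\gamma$ and $N$ so that the mean squared error
$$\mathcal{E}:=\E\big[|S_N^{x_0}-\pi(f)|^2\big]$$
is of order $\eps^2$.

\subsection{Contributions and plan of the paper}
The main contribution of Gadat, Panloup and Pellegrini \cite{GPP}, their Theorem 2.6, solves this problem when the Hessian is bounded below by a negative power of $W$. It gives a cost of order $\eps^{-4}$ for $\mathcal{C}^2$ potentials and of order $\eps^{-3}$ under bounds on the third derivatives, with explicit dependence on the other parameters. We prove it from two facts.

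\begin{itemize}
\item \textbf{One drift inequality} shows that the scheme forgets its past exponentially fast. It controls both the effect of the starting point and the variance.
\item \textbf{One coupling} controls the bias. A Gibbs sampler that preserves $\pi$ exactly turns out to be an implicit Euler scheme, up to a small centered error.
\end{itemize}

Section \ref{sec:main} states the results and discusses earlier work, in particular \cite{PW}, from which we take the form of the bias estimate. The theorems are proved in Section \ref{sec:proof}, and the two facts in Appendix \ref{app}. No result of \cite{GPP} or \cite{PW} is used.

\subsection{Notations}
\begin{itemize}
\item We write $a\luc b$ if $a\le Cb$ for a universal constant $C$. With $\lesssim$, the constant may depend on parameters specified in the context.
\item The Euclidean, spectral and Frobenius norms are $|\cdot|$, $\nsp{\cdot}$ and $\|\cdot\|_F$. For a random vector, $\|V\|_2=(\E|V|^2)^{1/2}$. The Lipschitz constant of $f$ is $[f]_1$, and $\mathcal{W}_2$ is the quadratic Wasserstein distance.
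\item $Q$ is the transition kernel of the scheme: $Q\varphi(x)=\E[\varphi(\bX_1^x)]$.
\end{itemize}

\section{Main results and discussion}\label{sec:main}

\subsection{Assumption $\Hr$ and general result}

\begin{ass}[Assumption $\Hr$]
The function $W$ is positive and $\mathcal{C}^2$, and for some $r\in[0,1]$ and $\ca,L>0$,
$$\forall x\in\R^d\qquad \ca W(x)^{-r}I_d\preceq\nabla^2W(x)\preceq LI_d.$$
\end{ass}

Such a function is strongly convex on each of its sublevel sets. It therefore has a unique minimizer $x^\star$ and grows at least linearly. We set $W_\star=W(x^\star)$ and, for $h>0$,
$$\tau_h=\frac{(W_\star+h)^r}{\ca},\qquad R_h=\sqrt{2h\tau_h},\qquad \tau_\star=\tau_{12d}.$$
On the convex set $K_h=\{W\le W_\star+h\}$ we have $\nabla^2W\succeq\tau_h^{-1}I_d$. Hence
\begin{equation}\label{eq:K}
\tau_h\ge 1/L\qquad\text{and}\qquad |x-x^\star|\le R_h\quad\text{for all }x\in K_h.
\end{equation}

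\begin{thm}\label{thm:general}
Assume $\Hr$, $\gamma\le1/L$ and $[f]_1\le1$. Let $h\ge12d$ be such that $|x_0-x^\star|\le R_h$, for instance $h=W(x_0)+12d$. Then, for all $N\ge1$,
\begin{equation}\label{eq:main}
\sqrt{\mathcal{E}}\luc\frac{\tau_hR_h}{N\gamma}+\tau_\star\sqrt{\frac{d'}{N\gamma}}+\gamma L\sqrt{d\,\tau_\star}.
\end{equation}
\end{thm}

The three terms come from the starting point, the variance and the discretization. The $\rho$-strongly convex case is $r=0$, where $\tau_h=\tau_\star=1/\rho$.

\subsection{The theorem of Gadat, Panloup and Pellegrini}

\begin{ass}[Assumption $\HKL$]
$\Hr$ holds with $r<1$, $W_\star$ lies between two positive universal constants, and $\nabla^2W\preceq\cb W^{-q}I_d$ for some $q\in[0,r]$ and $\cb>0$.
\end{ass}

Put $\beta=1/(1+q-r)\ge1$. The tunings in \cite{GPP} involve a number $\Upsilon\ge1$ that bounds the moments of $W$ along the dynamics. The value given there is
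\begin{equation}\label{eq:ups}
\Upsilon=c_r(\cb\vee L)^{\beta}\,\ca^{-1/(1-r)}\log(1+dL)\,d^{\beta}.
\end{equation}
The next statement contains \cite[Theorem 2.6]{GPP} and keeps its labels.

\begin{thm}\label{thm:GPP}
Assume $\HKL$, $\gamma\le1/L$ and $[f]_1\le1$. Let $\eps>0$, $\ee\ge0$ and $\kappa\ge1$.

\smallskip
\noindent $(a)$ Let $\Upsilon\ge1$ be any number such that
\begin{equation}\label{eq:norm}
W(x_0)\le\kappa\Upsilon,\qquad d\le\kappa\Upsilon,\qquad\text{and, if $\ee>0$,}\quad\ca\le\kappa\Upsilon^r.
\end{equation}
Set $\sigma=\Upsilon^r/\ca$. Then $\mathcal{E}\le C\eps^2$, with $C$ depending only on $\kappa$ and $\ee$, in both of the following cases:
\begin{align*}
(i.a)\quad&\gamma\le\frac{\eps^2}{dL^2\sigma^{2(1+\ee)}},&
N\gamma&\ge\frac{d'\sigma^{2(1+\ee)}}{\eps^2}\vee\frac{(\Upsilon\sigma^3)^{\frac{1+\ee}2}}{\eps};\\
(ii.a)\quad&\gamma\le\frac{\eps}{L\sqrt{\cb}\,(\Upsilon^{\frac{1-q}2}\sigma)^{1+\ee}},&
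N\gamma&\ge\frac{d'\sigma^{2(1+\ee)}}{\eps^2}\vee\frac{\ca^{\ee/2}(\Upsilon\sigma^3)^{\frac{1+\ee}2}}{\eps}.
\end{align*}

\noindent $(b)$ Let $\eps\le1\wedge(d'd^{-\beta(1-r)/2})$ and $\rho\ge0$. Suppose that $W(x_0)\le\kappa d^\beta$, or that $d'=d$ and $W(x_0)\le\kappa d^\beta\log(1+d)$. Then $\mathcal{E}\le C\eps^2$, with $C$ depending only on $\kappa,q,r,\ca,L$, in both of the following cases:
\begin{align*}
(i.b)\quad&\gamma=\eps^2d^{-1-2r\beta-\ee},& N&\ge\eps^{-4}d'd^{1+4r\beta+\ee};\\
(ii.b)\quad&\gamma=\eps\, d^{-\max(1+2r\beta,\,\rho+r\beta)-\ee},& N&\ge\eps^{-3}d'd^{\max(1+4r\beta,\,\rho+3r\beta)+\ee}.
\end{align*}
\end{thm}

\begin{rmq}
Several hypotheses of \cite{GPP} have been dropped: the restriction $\gamma\le(8d(L\vee\cb))^{-1}$, the smoothness of $f$, and the bounds on the third derivatives of $W$ in $(ii.a)$ and $(ii.b)$. In part $(a)$, each step size of \cite{GPP} is a minimum of several quantities, of which we need only the first.
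\end{rmq}

\begin{rmq}
The conditions involving $\kappa$ are left implicit in the statement of \cite{GPP}. The bound $W(x_0)\luc\Upsilon$ is used in its proof, through \cite[Proposition 4.3]{GPP}. The other two conditions in \eqref{eq:norm} hold for the value \eqref{eq:ups} whenever $\ca\le1\le dL$, with $\kappa$ depending only on $q$ and $r$, because $\ca\le\cb W_\star^{r-q}$. Moreover, $d\le\kappa\Upsilon$ is not needed if $\Upsilon$ does bound the moments of $W$; see Remark \ref{rmq:moments}.

The conditions on $x_0$ and $\ca$ cannot be removed. Take $W=1+\lambda|x|^2/2$, $q=r=0$, $\ca=\cb=L=\lambda$ and $f(x)=x_1$. The prescribed horizon $N\gamma$ does not depend on $x_0$, so $\mathcal{E}$ is unbounded in $x_0$. For $x_0=0$ and $\eps\to0$, the shortest horizon in $(i.a)$ gives $\mathcal{E}\sim2/(\lambda^2N\gamma)\sim2\lambda^{2\ee}\eps^2$, and the factor $\lambda^{2\ee}$ is unbounded. Finally, the logarithm in $(b)$ cannot be allowed when $d'=1$: for $\lambda=1$, $x_0=\sqrt{d\log d}\,e_1$ and $\eps=d^{-1/2}$, the horizon is $d$ and the bias has order $\eps\sqrt{\log d}$.
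\end{rmq}

\subsection{Application to the posterior mean}
Fix observations $\xi_1,\dots,\xi_n$ and take $W=\sum_{i=1}^nU(\xi_i,\cdot)+V_0$. Suppose that each $U(\xi_i,\cdot)$ satisfies $\Hr$ with the same constants, and that the prior potential satisfies $V_0\ge0$ and $0\preceq\nabla^2V_0\preceq I_d$. By convexity of $u\mapsto u^{-r}$, $W$ satisfies $\Hr$ with constants $\ca n^{1+r}$ and $nL+1$. Thus $\tau_\star\le M^r/(\ca n)$, where $M=1+(W_\star+12d)/n$.

If $W(x_0)\le W_\star+12d$, $\gamma=M^{-r/2}/(nL+1)$ and $N\ge M^{5r/2}$, then each term of \eqref{eq:main} is at most $C\sqrt{d/n}$ when $f$ is the identity, with $C$ depending only on $\ca$ and $L$. This bounds the numerical error on the posterior mean, given the data. The statistical error of the posterior mean is a separate question in \cite{GPP}, which we do not revisit.

\subsection{Discussion}

\textit{Earlier proofs.}
The proof in \cite{GPP} bounds exponential moments of $W$ along the diffusion and along the scheme, and studies the first and second variations of the flow. It deduces estimates on the solution of the Poisson equation and on its derivatives, and then expands the error by It\^o's formula, with a further expansion for $(ii)$. Eg\'ea \cite{Egea} analyzes a multilevel estimator in the same setting. He also starts from exponential moments, and obtains a bias of order $\sqrt\gamma$ for $\mathcal{C}^2$ potentials and of order $\gamma$ for $\mathcal{C}^3$ potentials. Our proof of Theorem \ref{thm:general} uses no diffusion and no Poisson equation, and only the first moment of $W$. Parts $(i)$ and $(ii)$ need no separate estimates.

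\textit{Origin of the arguments.}
The closest work for the bias is that of Pedrotti and Whalley \cite{PW}. For $\rho$-strongly convex $\mathcal{C}^2$ potentials, they bound the $\mathcal{W}_2$ bias by $6\gamma L\sqrt{d/\rho}$. They couple the scheme with the diffusion and split the local error into a telescoping term and a martingale increment. Step 4 below adapts their recursion to the weakly convex case. They obtain the splitting from a discrete Poisson equation, by spectral calculus and a regularization of the potential. We replace the diffusion by the proximal sampler of \cite{LST} (see also \cite{CCSW}), for which the telescoping term is simply $\gamma\nabla W$. We do not know of an earlier use of this sampler for that purpose.

The other ideas are classical. Lyapunov functions of the form $\exp(c\sqrt{1+|x|^2})$ are used for convex potentials in \cite{DM17}. Weighting a drift inequality by a local Lipschitz constant is due to Steinsaltz \cite{St}; see also \cite{QBG}. The Gaussian Poincar\'e inequality is applied to Langevin averages in \cite{DM19}, under strong convexity.

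\textit{Cost.}
Let $f$ be the identity, fix $\ca$ and $L$, and suppose that $W(x_0)\luc d$ and $\eps\le1$. With $\gamma$ of order $\eps d^{-(1+r)/2}$, Theorem \ref{thm:general} gives a cost of order $d^{(3+5r)/2}\eps^{-3}$. The costs in \cite{GPP} are $d^{2+4r\beta+\ee}\eps^{-4}$ for $\mathcal{C}^2$ potentials and at best $d^{2+4r\beta+\ee}\eps^{-3}$ for $\mathcal{C}^3$ potentials.

\section{Error of the Ces\`aro estimator}\label{sec:proof}

From now on $\Hr$ holds, $\gamma\le1/L$ and, after a translation, $x^\star=0$.

\subsection{Convexity and Gaussian inequalities}
Set $D(x,y)=\langle\nabla W(x)-\nabla W(y),x-y\rangle$. We have $\nabla W(x)-\nabla W(y)=A(x-y)$, where $A$ is the average of $\nabla^2W$ over the segment $[x,y]$. On this segment $W\le W(x)+W(y)$, so that
\begin{equation}\label{eq:D}
|\nabla W(x)-\nabla W(y)|^2\le L\,D(x,y),\qquad |x-y|^2\le\frac{(W(x)+W(y))^r}{\ca}\,D(x,y).
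\end{equation}
Since $D(x,0)\ge\gamma|\nabla W(x)|^2$ and $D(x,0)\ge W(x)-W_\star$, we get
\begin{equation}\label{eq:square}
\E|\bX_1^x|^2=|x-\gamma\nabla W(x)|^2+2\gamma d\le|x|^2+2\gamma d-\gamma(W(x)-W_\star).
\end{equation}
Integration by parts gives
\begin{equation}\label{eq:pi}
\pi(W)-W_\star\le\int\langle\nabla W(x),x\rangle\,\pi({\rm d}x)=d,\qquad\pi(|\nabla W|^2)=\pi(\Delta W)\le Ld.
\end{equation}

We use three standard Gaussian inequalities (see \cite{BGL}). If $Z$ is a standard Gaussian vector and $F$ is a real Lipschitz $\mathcal{C}^1$ function, then
\begin{equation}\label{eq:gauss}
{\rm Var}\,F(Z)\le\E|\nabla F(Z)|^2,\qquad\log\E\, e^{F(Z)}\le\E F(Z)+\tfrac12[F]_1^2.
\end{equation}
If $\mu=\mathcal{N}(m,\gamma I_d)$ and $\nu$ is a probability measure with a positive $\mathcal{C}^1$ density, Talagrand's inequality \cite{Tal} and the logarithmic Sobolev inequality give
\begin{equation}\label{eq:WI}
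\mathcal{W}_2(\nu,\mu)^2\le\gamma^2\int\Big|\nabla\log\frac{{\rm d}\nu}{{\rm d}\mu}\Big|^2{\rm d}\nu.
\end{equation}

\subsection{Loss of memory and an exact chain}
The Jacobian of $x\mapsto\bX_k^x$ is
$$J_k^x=\big(I_d-\gamma\nabla^2W(\bX^x_{k-1})\big)\cdots\big(I_d-\gamma\nabla^2W(\bX^x_0)\big),\qquad J_0^x=I_d.$$
Put $G_h(x)=\exp\sqrt{1+|x|^2/R_h^2}$ and $a_h=\gamma/(12\tau_h)$. By \eqref{eq:K}, $a_h\le1/12$. The next two propositions are proved in Appendix \ref{app}.

\begin{prop}\label{prop:drift}
The kernel $Q$ has an invariant probability measure $\pi_\gamma$ such that, for all $h\ge12d$, $x\in\R^d$ and $k\ge0$,
$$\pi_\gamma(G_h)\le9\qquad\text{and}\qquad\E\nsp{J_k^x}^2\le1\wedge\big(e^{-a_hk}G_h(x)\big).$$
\end{prop}

\begin{prop}\label{prop:exact}
There are a filtration $(\mathcal{F}_k)$ and adapted sequences $(X_k)$, $(Z_k)$, $(\eta_k)$ such that, for all $k\ge0$, $X_k$ has law $\pi$, $Z_{k+1}$ is standard Gaussian and independent of $\mathcal{F}_k$, and
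\begin{gather*}
X_{k+1}+\gamma\nabla W(X_{k+1})=X_k+\sqrt{2\gamma}\,Z_{k+1}+\eta_{k+1},\\
\E[\eta_{k+1}\,|\,\mathcal{F}_k]=0,\qquad\E|\eta_{k+1}|^2\le4\gamma^3L^2d.
\end{gather*}
\end{prop}

\subsection{Proof of the general bound}

\begin{proof}[Proof of Theorem \ref{thm:general}]
By mollification, we may assume that $f$ is $\mathcal{C}^1$. We drive the scheme \eqref{eq:euler} by the variables $Z_k$ of Proposition \ref{prop:exact}. Let $Y\sim\pi_\gamma$ be independent of all the $\mathcal{F}_k$.

\smallskip
\noindent\underline{\textit{Step 1: Decomposition of the error.}}
Write
\begin{align*}
S_N^{x_0}-\pi(f)={}&\underbrace{S_N^{x_0}-S_N^Y}_{A_1}+\underbrace{\E[S_N^Y|Y]-\pi_\gamma(f)}_{A_1'}\\
&+\underbrace{S_N^Y-\E[S_N^Y|Y]}_{A_2}+\underbrace{\pi_\gamma(f)-\pi(f)}_{A_3}.
\end{align*}
Since $\E S_N^Y=\pi_\gamma(f)$ and $S_N^{x_0}$ is independent of $Y$, we have $A_1'=\E A_1-\E[A_1|Y]$. Hence $\|A_1'\|_2\le\|A_1\|_2$, and it remains to bound $A_1$, $A_2$ and $A_3$.

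\smallskip
\noindent\underline{\textit{Step 2: The starting point.}}
Fix $y\in\R^d$. Since $|x_0|\le R_h$, we have $G_h\le e^{\sqrt2}\vee G_h(y)\le2G_h(y)$ on $[x_0,y]$, and
$$|y-x_0|^2\le2(R_h^2+|y|^2)\luc R_h^2\sqrt{G_h(y)}.$$
Integrate the Jacobian along $[x_0,y]$, and apply Proposition \ref{prop:drift} together with $1\wedge u\le\sqrt u$:
$$\E|\bX_k^y-\bX_k^{x_0}|^2\le|y-x_0|^2\sup_{x\in[x_0,y]}\E\nsp{J_k^x}^2\luc R_h^2\,e^{-a_hk/2}\,G_h(y).$$
We integrate with respect to $\pi_\gamma({\rm d}y)$ and obtain
$$\|A_1\|_2\luc\frac{R_h}N\sum_{k\ge1}e^{-a_hk/4}\luc\frac{\tau_hR_h}{N\gamma}.$$

\smallskip
\noindent\underline{\textit{Step 3: The variance.}}
Given $Y$, the average $S_N^Y$ is a Lipschitz $\mathcal{C}^1$ function of $(Z_1,\dots,Z_N)$, and
$$\frac{\partial S_N^Y}{\partial Z_j}=\frac{\sqrt{2\gamma}}N\sum_{k=j}^Nf'(\bX_k^Y)\,J_{j,k},$$
where $f'$ is the Jacobian of $f$ and $J_{j,k}$ is that of $\bX_k^Y$ with respect to $\bX_j^Y$. We have $\|f'J_{j,k}\|_F\le\sqrt{d'}\,\nsp{J_{j,k}}$. Since $\bX_j^Y\sim\pi_\gamma$, the Markov property and Proposition \ref{prop:drift} give $\E\nsp{J_{j,k}}^2\le9e^{-a(k-j)}$ with $a=\gamma/(12\tau_\star)$. Apply the first inequality of \eqref{eq:gauss} to each coordinate, conditionally on $Y$, and then Minkowski's inequality:
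$$\|A_2\|_2^2\le\sum_{j=1}^N\E\Big\|\frac{\partial S_N^Y}{\partial Z_j}\Big\|_F^2\le\frac{2\gamma d'}N\Big(\sum_{l\ge0}3e^{-al/2}\Big)^2\luc\frac{d'\tau_\star^2}{N\gamma}.$$

\smallskip
\noindent\underline{\textit{Step 4: The bias.}}
We compare the two stationary chains $(\bX_k^Y)$ and $(X_k)$. Set
$$v_k=\bX_k^Y-X_k-\gamma\nabla W(X_k),\qquad\delta_k=\nabla W(\bX_k^Y)-\nabla W(X_k),\qquad D_k=D(\bX_k^Y,X_k).$$
Subtracting the two recursions gives $v_{k+1}=v_k-\gamma\delta_k-\eta_{k+1}$. By \eqref{eq:D}, $|\delta_k|^2\le LD_k$. Hence $\gamma^2|\delta_k|^2\le\gamma D_k$ and, by Young's inequality,
$$2\gamma^2\langle\nabla W(X_k),\delta_k\rangle\le\tfrac\gamma2D_k+2\gamma^3L|\nabla W(X_k)|^2.$$
It follows that
\begin{align*}
|v_k-\gamma\delta_k|^2&=|v_k|^2-2\gamma D_k+2\gamma^2\langle\nabla W(X_k),\delta_k\rangle+\gamma^2|\delta_k|^2\\
&\le|v_k|^2-\tfrac\gamma2D_k+2\gamma^3L|\nabla W(X_k)|^2.
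\end{align*}
The variable $\eta_{k+1}$ is centered given $\mathcal{F}_k$ and $Y$. With \eqref{eq:pi}, this yields
$$\E|v_{k+1}|^2\le\E|v_k|^2-\tfrac\gamma2\,\E D_k+6\gamma^3L^2d.$$
The numbers $\E|v_k|^2$ are finite and nonnegative, so $\inf_k\E D_k\le12\gamma^2L^2d$.

Integrating \eqref{eq:square} with respect to $\pi_\gamma$ gives $\pi_\gamma(W)\le W_\star+2d$. By \eqref{eq:D}, \eqref{eq:pi} and the Cauchy--Schwarz and Jensen inequalities, for every $k$,
$$|A_3|^2\le\big(\E|\bX_k^Y-X_k|\big)^2\le\frac{(\pi_\gamma(W)+\pi(W))^r}{\ca}\,\E D_k\le2\tau_\star\,\E D_k.$$
Thus $|A_3|\le5\gamma L\sqrt{d\,\tau_\star}$, which completes the proof.
\end{proof}

\subsection{Tuning of the parameters}

\begin{proof}[Proof of Theorem \ref{thm:GPP}]
We apply \eqref{eq:main} with $h=W(x_0)+12d$.

\smallskip
\noindent\underline{\textit{Part $(a)$.}}
Constants may depend on $\kappa$ and $\ee$. Since $W_\star+h\le14\kappa\Upsilon$, we have $\tau_\star\le\tau_h\lesssim\sigma$ and $R_h^2\lesssim\Upsilon\sigma$. Hence
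\begin{equation}\label{eq:sigma}
\mathcal{E}\lesssim\frac{\Upsilon\sigma^3}{(N\gamma)^2}+\frac{d'\sigma^2}{N\gamma}+\gamma^2L^2d\sigma.
\end{equation}
If $\ee>0$, the numbers $\Upsilon$, $\sigma$ and $\ca\Upsilon\sigma^3=\Upsilon^{1+r}\sigma^2$ are at least $\kappa^{-2}$. Each tuning therefore implies, up to constants, the same tuning with $\ee=0$. In particular, the first two terms of \eqref{eq:sigma} are $\lesssim\eps^2$.

For the third term in case $(i.a)$, we use $\gamma\le1/L\le W_\star^r/\ca\lesssim\sigma$, which gives $\gamma^2L^2d\sigma\lesssim\gamma L^2d\sigma^2\lesssim\eps^2$. In case $(ii.a)$, the inequalities $\ca\le\cb W_\star^{r-q}$ and $W_\star\vee d\le\kappa\Upsilon$ give
\begin{equation}\label{eq:dsigma}
d/\sigma\lesssim\cb\Upsilon^{1-q},
\end{equation}
so that $\gamma^2L^2d\sigma\lesssim\gamma^2L^2\cb\Upsilon^{1-q}\sigma^2\lesssim\eps^2$.

\smallskip
\noindent\underline{\textit{Part $(b)$.}}
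Constants may depend on $\kappa,q,r,\ca,L$. In both cases $\gamma\le\eps/d$ and $N\gamma\ge\eps^{-2}d'd^{2r\beta}$. Since $\tau_\star\lesssim d^r$, the last two terms of \eqref{eq:main} are $\lesssim\eps$. The first one satisfies
$$\frac{\tau_hR_h}{N\gamma}\lesssim\Big(\frac h{d^\beta}\Big)^{\frac{1+3r}2}\,\frac{\eps^2d^{\beta(1-r)/2}}{d'}.$$
If $h\lesssim d^\beta$, this is $\lesssim\eps$ by the restriction on $\eps$. If $d'=d$ and $h\lesssim d^\beta\log(1+d)$, it is $\lesssim\eps^2d^{-1/2}\log^2(2+d)\lesssim\eps$, because $\beta(1-r)\le1$.
\end{proof}

\begin{rmq}\label{rmq:moments}
In \cite[Proposition 2.5]{GPP}, $\Upsilon$ is introduced through the property that, along the scheme and the diffusion started at any $x$, the expectation of $W^p$ stays below $c_p(W(x)^p+\Upsilon^p)$. If one is given a number $\Upsilon$ with this property, part $(a)$ holds without the condition $d\le\kappa\Upsilon$, with constants that also depend on $q$ and on the $c_p$.

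Indeed, letting time tend to infinity from $x^\star$ gives $\pi(W)\lesssim\Upsilon$ and $\pi_\gamma(W^p)\lesssim\Upsilon^p$. For $k\ge1$, Jensen's inequality and $e^{-u}\luc(1+u)^{-4}$ give
$$\E\nsp{J_k^x}^2\le\frac1k\sum_{i<k}\E\,e^{-2k\gamma\ca W(\bX_i^x)^{-r}}\lesssim\Big(1+\frac{k\gamma}\sigma\Big)^{-4}\Big(1+\frac{W(x)}\Upsilon\Big)^4.$$
The last factor is convex in $x$, and $\sum_{k\ge0}(1+k\gamma/\sigma)^{-2}\lesssim\sigma/\gamma$. Also, $|x|^2\le2W(x)^{1+r}/\ca$ by \eqref{eq:K}. With these bounds in place of those of Proposition \ref{prop:drift}, Steps 2, 3 and 4 give the three terms of \eqref{eq:sigma}. Finally, \eqref{eq:dsigma} follows from
$$d\,\ca\,\pi(W)^{-r}\le\pi(\Delta W)=\pi(|\nabla W|^2)\le\tfrac{2\cb}{1-q}\,\pi(W)^{1-q}.$$
The last inequality holds because $|\nabla W|^2-\frac{2\cb}{1-q}W^{1-q}$ is nondecreasing along the flow $\dot x=-\nabla W(x)$ and is negative at its limit $x^\star$.
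\end{rmq}

\appendix
\section{Drift and coupling tools}\label{app}

\subsection{The drift inequality}

\begin{proof}[Proof of Proposition \ref{prop:drift}]
Fix $h\ge12d$, drop the index $h$, and set $\psi(x)=\sqrt{1+|x|^2/R^2}$, so that $G=e^\psi$. If $x\notin K$, the segment $[0,x]$ meets the level set $\{W=W_\star+h\}$ at a point $z$, and $|z|\le R\wedge|x|$ by \eqref{eq:K}. By convexity,
$$W(x)-W_\star\ge h\,|x|/|z|\ge h\,\psi(x)/\sqrt2.$$
The concavity of the square root, \eqref{eq:square} and $\psi\ge1$ now give
$$Q\psi-\psi\le\frac{Q(\psi^2)-\psi^2}{2\psi}\le\frac{\gamma d}{R^2}-\frac{\gamma(W-W_\star)}{2R^2\psi}\le\frac{\gamma d}{R^2}-2a\mathbf{1}_{K^c},$$
since $\gamma h/(2\sqrt2R^2)=\gamma/(4\sqrt2\,\tau)\ge2a$. The function $\psi$ is $R^{-1}$-Lipschitz, so $\log QG\le Q\psi+\gamma/R^2$ by \eqref{eq:gauss}. As $h\ge12d$, we have $\gamma(d+1)/R^2\le a$. Therefore
\begin{equation}\label{eq:drift}
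QG\le e^{a}G\quad\text{on }K,\qquad QG\le e^{-a}G\quad\text{on }K^c.
\end{equation}

On $K$ we have $G\le e^{\sqrt2}$, and $(1+e^a)e^{\sqrt2}\le9$. Thus \eqref{eq:drift} implies $QG\le e^{-a}G+9(1-e^{-a})$, and so $Q^kG(0)\le9$ for all $k$. The measures $n^{-1}\sum_{k<n}Q^k(0,\cdot)$ are therefore tight, and they do not depend on $h$. Any weak limit point $\pi_\gamma$ satisfies $\pi_\gamma(G)\le9$, and it is invariant because $Q$ is Feller.

Let $u_k(x)=\E\nsp{J_k^x}^2$. The norm of $I_d-\gamma\nabla^2W$ is at most $1$ everywhere, and at most $1-\gamma/\tau\le e^{-a}$ on $K$. Hence $u_k\le1$ and, by the Markov property, $u_{k+1}\le e^{-2a\mathbf{1}_K}Qu_k$. Now \eqref{eq:drift} says that $e^{-2a\mathbf{1}_K}QG\le e^{-a}G$. Since $u_0\le G$, induction gives $u_k\le e^{-ak}G$.
\end{proof}

\subsection{The Gibbs sampler as an implicit Euler scheme}

\begin{proof}[Proof of Proposition \ref{prop:exact}]
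For $y\in\R^d$, let $\nu_y$ be the probability measure with density proportional to $e^{-V}$, where $V(x)=W(x)+|x-y|^2/(2\gamma)$. Let $m_y$ be its mean, and let $b_y=\nu_y(\nabla W)$. Integration by parts gives $\nu_y(\nabla V)=0$, that is, $m_y=y-\gamma b_y$. It also gives
$$d=\int\langle\nabla V(x)-\nabla V(m_y),x-m_y\rangle\,\nu_y({\rm d}x)\ge\frac1\gamma\int|x-m_y|^2\,\nu_y({\rm d}x).$$
Since $\nabla W$ is $L$-Lipschitz, it follows that
\begin{equation}\label{eq:varW}
\nu_y\big(|\nabla W-b_y|^2\big)\le\nu_y\big(|\nabla W-\nabla W(m_y)|^2\big)\le\gamma L^2d.
\end{equation}
For $\mu_y=\mathcal{N}(m_y,\gamma I_d)$, we have $\nabla\log({\rm d}\nu_y/{\rm d}\mu_y)=b_y-\nabla W$. By \eqref{eq:WI} and \eqref{eq:varW},
\begin{equation}\label{eq:W2}
\mathcal{W}_2(\nu_y,\mu_y)^2\le\gamma^3L^2d.
\end{equation}
Optimal couplings can be chosen measurably when their marginals depend measurably on a parameter \cite[Corollary 5.22]{Vil}. We fix such a choice for $(\nu_y,\mu_y)$.

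Start from $X_0\sim\pi$, and let $\mathcal{F}_k$ be generated by all the variables drawn up to step $k$. Given $\mathcal{F}_k$, draw a standard Gaussian vector $\zeta$ and put $y=X_k+\sqrt\gamma\,\zeta$. Then draw the pair $(X_{k+1},\,m_y+\sqrt\gamma\,\zeta')$ from the optimal coupling of $\nu_y$ and $\mu_y$.

If $X_k\sim\pi$, then $\nu_y$ is the conditional law of $X_k$ given $y$, so $X_{k+1}\sim\pi$. Given $\mathcal{F}_k$ and $\zeta$, the vector $\zeta'$ is standard Gaussian. Hence $Z_{k+1}=(\zeta+\zeta')/\sqrt2$ is standard Gaussian and independent of $\mathcal{F}_k$. Since $m_y=y-\gamma b_y$, the required recursion holds with
$$\eta_{k+1}=\big(X_{k+1}-m_y-\sqrt\gamma\,\zeta'\big)+\gamma\big(\nabla W(X_{k+1})-b_y\big).$$
Both terms are centered given $\mathcal{F}_k$ and $\zeta$. By \eqref{eq:W2} and \eqref{eq:varW}, each has second moment at most $\gamma^3L^2d$.
\end{proof}

\end{document}
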